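# Short proofs of the Anderson–Nguyen theorems on non-mass-action reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson and Nguyen proved that the scaled non-equilibrium potential of a complex balanced reaction network with asymptotically power-law kinetics converges to a Lyapunov function. They also proved a converse to the product-form theorem and a non-explosion theorem. We give short, self-contained proofs of all three results. For the scaling limit, one elementary inequality replaces the special-function asymptotics and the comparison of series. For the converse, we evaluate the master equation at a single state.

## 1. Setting and statements

Let $\mathbb N=\{0,1,2,\dots\}$ and $u^y=\prod_i u_i^{y_i}$, with the conventions $0^0=1$ and $0\ln 0=0$. A reaction network is a finite nonempty list of reactions $y_k\to y_k'$, with $y_k,y_k'\in\mathbb N^m$ and rate constants $\kappa_k>0$. Its set of complexes is $\mathcal C=\bigcup_k\{y_k,y'_k\}$, and its stoichiometric subspace is $S=\operatorname{span}_k\{y_k'-y_k\}$.

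Let $\theta_i:\mathbb Z\to[0,\infty)$ vanish for $n\le0$ and be positive for $n\ge1$. The stochastic model is the Markov chain on $\mathbb N^m$ in which reaction $k$ takes $n$ to $n+y_k'-y_k$ at rate

$$
\lambda_k(n)=\kappa_k\prod_{i=1}^m\theta_i(n_i)\theta_i(n_i-1)\cdots\theta_i(n_i-y_{ki}+1). \tag{1}
$$

For $c\in\mathbb R^m_{\ge0}$, define the measure

$$
\pi_c(n)=\prod_{i=1}^m\frac{c_i^{n_i}}{\theta_i(1)\cdots\theta_i(n_i)},\qquad n\in\mathbb N^m. \tag{2}
$$

Positivity of the $\theta_i$ is needed for (2) to be defined, and is implicit in [1] (see also Remark 3). Measures are extended by zero outside $\mathbb N^m$. As in [1], a measure $\pi$ is *stationary* if

$$
\sum_k\pi(n+y_k-y_k')\,\lambda_k(n+y_k-y_k')=\sum_k\pi(n)\lambda_k(n)\qquad\text{for all }n\in\mathbb N^m. \tag{3}
$$

Put

$$
F_k=\kappa_kc^{y_k},\qquad b_z=\sum_{k:\,y_k'=z}F_k-\sum_{k:\,y_k=z}F_k\quad(z\in\mathcal C).
$$

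The vector $c$ is *complex balanced* if every $b_z$ is zero. For any scalar or vector function $g$ on $\mathcal C$, collecting terms gives

$$
\sum_kF_k\,[g(y_k')-g(y_k)]=\sum_{z\in\mathcal C}b_z\,g(z). \tag{4}
$$

Taking $g(z)=z$ shows that a complex balanced $c$ is an equilibrium of the deterministic mass-action system.

**Theorem 1 (product form and its converse).** *For $c\in\mathbb R^m_{\ge0}$, the measure $\pi_c$ is stationary if and only if $c$ is complex balanced.*

**Theorem 2 (non-explosion).** *Let $c\in\mathbb R^m_{>0}$ be complex balanced. If $\theta_i(n)\to\infty$ for each $i$, then $\pi_c$ is summable. Whenever $\pi_c$ is summable, it normalizes to a stationary distribution, and the chain is non-explosive from every initial state.*

For the scaling limit, let $c\in\mathbb R^m_{>0}$ be complex balanced, and suppose that for some $A,d\in\mathbb R^m_{>0}$,

$$
\theta_i(n)/n^{d_i}\to A_i\qquad(n\to\infty). \tag{5}
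$$

For $V>0$, set $\kappa_k^V=\kappa_kV^{1-d\cdot y_k}$ and $c_i^V=V^{d_i}c_i$. Since $\kappa_k^V(c^V)^{y_k}=VF_k$, the vector $c^V$ is complex balanced for the constants $\kappa_k^V$. By Theorems 1 and 2, the chain with these constants has the stationary distribution

$$
\pi^V(n)=\pi_{c^V}(n)\Big/\sum_{n'\in\mathbb N^m}\pi_{c^V}(n').
$$

Write $Ax^d=(A_ix_i^{d_i})_i$, and define

$$
a_i=\Big(\frac{c_i}{A_i}\Big)^{1/d_i},\qquad
\mathcal V(x)=\sum_{i=1}^md_i\Big(x_i\ln\frac{x_i}{a_i}-x_i+a_i\Big),\qquad
f(x)=\sum_k\kappa_k(Ax^d)^{y_k}(y_k'-y_k).
$$

Since $d_i\ln a_i=\ln c_i-\ln A_i$, this $\mathcal V$ is the function in [1, Theorem 4.4].

**Theorem 3 (scaling limit).** *Under these assumptions:*

*(a) If $n^V\in\mathbb N^m$ and $n^V/V\to x\in\mathbb R^m_{\ge0}$ as $V\to\infty$, then*

$$
-\frac1V\ln\pi^V(n^V)\longrightarrow\mathcal V(x).
$$

*(b) $\mathcal V$ is a Lyapunov function for $\dot x=f(x)$ at $a$. That is, $f(a)=0$, $\mathcal V(a)=0$, and $\mathcal V>0$ elsewhere. On $\mathbb R^m_{>0}$ we have $\nabla\mathcal V\cdot f\le0$, with equality exactly at the equilibria. The only equilibrium in $(a+S)\cap\mathbb R^m_{>0}$ is $a$.*

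## 2. Previous work and what is new

The "if" part of Theorem 1 is due to Anderson, Craciun and Kurtz [2]. For mass-action kinetics, the converse is due to Cappelletti and Wiuf [3], non-explosion to Anderson, Cappelletti, Koyama and Kurtz [4], and the scaling limit to Anderson, Craciun, Gopalkrishnan and Wiuf [5]. In that case $\pi^V$ is a product of Poisson laws, so its normalizing constant is explicit.

Anderson and Nguyen [1] extended these three results to the rates (1). Later work on complex balance for general kinetics includes [6, 7]. I know of no later simplification of the proofs in [1], so I compare with those, using the numbering of the arXiv version.

* **Scaling limit** ([1, Theorem 4.4]). The difficulty is the normalizing constant. In [1], Lemma A.2 compares it with a series $\sum_n C^n/(n!)^d$ by splitting and estimating the sums. Lemma A.1 then evaluates that series using Gamma-function estimates and quoted asymptotics of a Mittag-Leffler-type function. (The series is the Conway–Maxwell–Poisson constant; see [8] for its precise asymptotics.) We use neither step, nor Stirling's formula. We bound the constant below by one term and above by one inequality.

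* **Converse** ([1, Theorem 4.2 and Corollary 1]). The proof in [1] assumes that each $\theta_i$ tends to $\infty$ or to $0$. It establishes linear independence by a growth comparison, an induction on species, and a further reduction for the limit $0$. We replace all three by one evaluation.

* **Non-explosion** ([1, Theorem 4.1]). The proof in [1] estimates the mean jump rate and invokes the criterion of [4]. We compute that rate exactly and deduce non-explosion directly.

The contribution is these shorter proofs. They also give slightly more than [1]. Theorem 1 has no growth hypothesis, non-explosion needs only summability, and Theorem 3(a) includes boundary points. Remark 2 gives a necessary and sufficient condition for the limit.

The ingredients are classical. Identity (6) below is the cancellation behind [2], and factorizations of this kind are studied in [7]. The invariant measure of the jump chain appears in a remark in [4]. The upper bound in Section 4 is a Chernoff-type exponential tilt. The dissipation computation for Theorem 3(b) goes back to Horn and Jackson [9] and is essentially the one in [1], with the equality case added.

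## 3. Proofs of Theorems 1 and 2

Write $\pi=\pi_c$. For all $n\in\mathbb Z^m$,

$$
\pi(n)\lambda_k(n)=F_k\,\pi(n-y_k). \tag{6}
$$

If $n\ge y_k$ coordinatewise, this follows by cancelling the factors $\theta_i$. Otherwise the right side is zero. So is the left side, because either $n\notin\mathbb N^m$ or $\lambda_k(n)$ contains a factor $\theta_i(0)$. We never divide by $c$, so $c$ may have zero coordinates.

**Proof of Theorem 1.** By (6) and (4), the left side of (3) minus the right side equals

$$
\sum_kF_k\,[\pi(n-y_k')-\pi(n-y_k)]=\sum_{z\in\mathcal C}b_z\,\pi(n-z).
$$

If every $b_z$ is zero, then (3) holds. Otherwise, take $n$ to be a complex that is coordinatewise minimal among those with $b_z\ne0$. Since $\pi(n-z)=0$ unless $z\le n$, the sum equals $b_n\pi(0)=b_n\ne0$. So (3) fails at $n$. ∎

**Proof of Theorem 2.** The total mass $M$ of $\pi$ is a product of $m$ series. If $\theta_i(n)\to\infty$ for each $i$, they converge by the ratio test.

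Now assume only that $M<\infty$. By Theorem 1, $\pi/M$ is a stationary distribution. Put $q=\sum_k\lambda_k$. Summing (6) gives

$$
\sum_n\pi(n)q(n)=M\sum_kF_k\in(0,\infty).
$$

Hence $\pi q$ normalizes to a probability measure $\nu$. Equation (3) says exactly that $\nu$ is invariant for the jump chain, which at state $n$ selects reaction $k$ with probability $\lambda_k(n)/q(n)$.

Start the process from $\nu$. Its holding times $\tau_0,\tau_1,\dots$ are then positive and identically distributed. Explosion means $\sum_j\tau_j<\infty$, which forces $\tau_j\to0$. By Fatou's lemma, for every $\varepsilon>0$,

$$
\mathbb P_\nu(\text{explosion})\le\liminf_{j\to\infty}\mathbb P_\nu(\tau_j<\varepsilon)=\mathbb P_\nu(\tau_0<\varepsilon).
$$

The right side tends to $0$ as $\varepsilon\downarrow0$. So explosion has probability zero from every state with $\nu(n)>0$. All other states have $q(n)=0$ and are absorbing. ∎

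## 4. Proof of Theorem 3

For $u\ge0$ and $v>0$,

$$
h(u,v):=u\ln\frac uv-u+v\ \ge\ 0,\qquad\text{with equality exactly when }u=v. \tag{7}
$$

For $u>0$ this is $\ln t\le t-1$ at $t=v/u$, and for $u=0$ it is clear. The function $h$ is continuous and homogeneous of degree one, and $\mathcal V(x)=\sum_id_i\,h(x_i,a_i)$.

**Proof of (a).** The distribution $\pi^V$ is a product over coordinates and $\mathcal V$ is a sum over coordinates. So it suffices to treat one factor, and we drop the index $i$. Define $r(n)$, which does not depend on $V$, by

$$
\theta(1)\cdots\theta(n)=A^n\,(n/e)^{dn}\,e^{r(n)}. \tag{8}
$$

By (5),

$$
r(n)-r(n-1)=\ln\frac{\theta(n)}{An^d}+d\Big[1+(n-1)\ln\Big(1-\frac1n\Big)\Big]\longrightarrow0.
$$

Hence $r(n)=o(n)$. In particular, $r(n^V)/V\to0$ whenever $n^V=O(V)$.

Since $c=Aa^d$, equation (8) gives the exact formula

$$
\frac{(V^dc)^n}{\theta(1)\cdots\theta(n)}=e^{dVa}\,e^{-d\,h(n,Va)-r(n)}.
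$$

Normalizing, we obtain

$$
-\frac1V\ln\pi^V(n)=d\,h\Big(\frac nV,a\Big)+\frac{r(n)}V+\frac{\ln Z_V}V,
\qquad Z_V=\sum_{j\ge0}e^{-d\,h(j,Va)-r(j)}. \tag{9}
$$

At $n=n^V$, the first term tends to $d\,h(x,a)$ and the second to $0$. It remains to show that $V^{-1}\ln Z_V\to0$.

*Lower bound.* Keeping only the term $j=\lfloor Va\rfloor$ gives

$$
V^{-1}\ln Z_V\ \ge\ -d\,h(j/V,a)-r(j)/V\longrightarrow0.
$$

*Upper bound.* Fix $\varepsilon>0$. By (7),

$$
0\le h(j,Vae^{\varepsilon})=h(j,Va)-\varepsilon j+Va(e^\varepsilon-1),
$$

and therefore

$$
Z_V\le e^{dVa(e^\varepsilon-1)}\sum_{j\ge0}e^{-d\varepsilon j-r(j)}.
$$

The last series does not depend on $V$, and it converges because $r(j)=o(j)$. Thus $\limsup V^{-1}\ln Z_V\le da(e^\varepsilon-1)$. Let $\varepsilon\downarrow0$. ∎

**Proof of (b).** By (7), $\mathcal V\ge0$, with equality exactly at $a$. Fix $x\in\mathbb R^m_{>0}$. Put $p=\nabla\mathcal V(x)$ and $u_z=e^{p\cdot z}$. Then $p_i=d_i\ln(x_i/a_i)$, so $A_ix_i^{d_i}=c_ie^{p_i}$ and

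$$
f(x)=\sum_kF_k\,u_{y_k}(y_k'-y_k).
$$

Consequently,

$$
p\cdot f(x)=\sum_kF_k\,u_{y_k}\ln\frac{u_{y_k'}}{u_{y_k}}
=\sum_kF_k\,(u_{y_k'}-u_{y_k})-\sum_kF_k\,h(u_{y_k},u_{y_k'}).
$$

The first sum on the right vanishes by (4). By (7), $p\cdot f(x)\le0$, with equality exactly when $u_{y_k}=u_{y_k'}$ for all $k$, that is, when $p\perp S$.

If $p\perp S$, then (4) with $g(z)=u_zz$ gives $f(x)=0$. Conversely, $f(x)=0$ implies $p\cdot f(x)=0$. So the conditions $p\cdot f(x)=0$, $p\perp S$ and $f(x)=0$ are equivalent. They hold at $x=a$, where $p=0$.

Finally, if they hold and $x-a\in S$, then

$$
0=p\cdot(x-a)=\sum_id_i\,(x_i-a_i)(\ln x_i-\ln a_i).
$$

Since the logarithm is strictly increasing, $x=a$. ∎

## 5. Remarks on the hypotheses

**Remark 1 (strictness).** The definition of a Lyapunov function in [1] asks for $\nabla\mathcal V\cdot f<0$ away from $a$, while the proof there establishes the weak inequality. If $S=\mathbb R^m$, Theorem 3(b) gives strictness on all of $\mathbb R^m_{>0}\setminus\{a\}$. If $S\ne\mathbb R^m$, the points $(a_ie^{p_i/d_i})_i$ with $p\perp S$ are equilibria accumulating at $a$. Strictness must then be read within the compatibility class $a+S$, as in Theorem 3(b).

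**Remark 2 (the exact condition for the limit).** Fix $A$ and $d$, drop assumption (5), and define $r_i$ by (8). Then the measures $\pi_{c^V}$ are all summable and the conclusion of Theorem 3(a) holds *if and only if* $r_i(n)=o(n)$ for each $i$.

For sufficiency, the proof used (5) only to obtain this condition, and the upper bound on $Z_V$ gives summability. For necessity, let $e_i$ be the $i$th unit vector and let $V$ be an integer. Since every $r_j(0)=0$, equation (9) gives

$$
\frac{r_i(V)}V=\Big[-\frac1V\ln\pi^V(Ve_i)-\mathcal V(e_i)\Big]-\Big[-\frac1V\ln\pi^V(0)-\mathcal V(0)\Big],
$$

and both brackets tend to zero.

**Remark 3 (zeros of $\theta_i$).** The wording of [1] formally allows $\theta_i(n)=0$ for some $n\ge1$. Then (2) is undefined, but the non-explosion assertion under $\theta_i(n)\to\infty$ still makes sense, and it remains true.

Each $\theta_i$ has finitely many zeros in $\mathbb N$. Cut $\mathbb N$ into intervals that start at these zeros. The products of the intervals partition $\mathbb N^m$ into finitely many boxes. If $\theta_i(s)=0$, no reaction can take the $i$th coordinate from $n_i\ge s$ to a value below $s$, because its rate would contain the factor $\theta_i(s)$. So the chain $X$ never re-enters a box that it has left.

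While $X$ is in the box with lower corner $\ell$, the process $X-\ell$ has the rates (1) built from the functions $n\mapsto\theta_i(\ell_i+n)$, $n\ge1$, with any zero values replaced by $1$. By Theorem 2 it cannot explode before leaving that box. The strong Markov property at the finitely many exit times completes the argument.
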